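# The ω⁴ law and its prefactor in the glass phase of a mean-field model of quasilocalized excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fully connected model of anharmonic oscillators, with stiffnesses uniform in $[0,\kappa_0]$, random couplings of strength $J$ and a constant force $h$, shows a vibrational spectrum $\mathcal D(\omega)=A_{\rm g}\omega^4$ in simulations. Inside its replica-symmetry-broken phase this law has been obtained only under assumptions on the cavity fields. We prove it, in cumulative form, for the ground state at every $h$ and every $0<J\le\kappa_0/16$, with an exact formula for $A_{\rm g}>0$. The main step is a bound on the divergence of the zero-temperature Parisi order parameter, which shows that the softest oscillators are not depleted. We then find the asymptotics of $A_{\rm g}$, including all constants, for weak and for intermediate interactions. For strong interactions we prove that the ground-state spectrum has a gap.

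---

Computer glasses contain soft quasilocalized modes whose density grows as $\omega^4$, with a prefactor that depends on how the glass was made [1]. Building on Refs. [2,3], Rainone, Urbani, Zamponi, Lerner and Bouchbinder proposed a mean-field description of these modes, the KHGPS model [4]. They observed the quartic law numerically in quenched minima. Their scaling theory gives $\log A_{\rm g}\sim-\kappa_0h^{2/3}/J^2$ at weak coupling, and their data at larger coupling were fitted by $A_{\rm g}\sim J^{-21/8}$.

Analytical progress has been largely confined to the boundary of the glass phase. For stiffnesses bounded away from zero, Bouchbinder et al. derived the quartic law on part of the transition line [5]. The model of Ref. [4], however, breaks replica symmetry at every $J>0$. Folena and Urbani wrote the equations of this phase and obtained the law just beyond the transition [6]. They assumed a linear pseudogap for double wells, and a positive density of zero cavity field at zero effective stiffness. Recent work adds numerical evidence [7] and a simplified model without replica symmetry breaking [8], and notes that a complete derivation is still missing [8].

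The difficulty is that replica symmetry breaking pushes cavity fields away from zero, which is where the soft modes come from. Here we show that this repulsion is too weak to remove them. We make no ansatz: the only spin-glass input is the proven Parisi formula [9], together with standard properties of its equation [10].

## The model

The Hamiltonian is

$$H=\sum_{i=1}^N\Big(\frac{\kappa_ix_i^2}{2}+\frac{x_i^4}{24}-hx_i\Big)+\sum_{i<j}J_{ij}x_ix_j .\tag{1}$$

The $\kappa_i$ are independent and uniform in $[0,\kappa_0]$. The $J_{ij}$ are independent centered Gaussians of variance $J^2/N$, and by symmetry $h\ge0$. We study the eigenvalues $\omega^2$ of the Hessian $\mathcal M$ at a global minimizer $x^*$. Its off-diagonal entries are $J_{ij}$ and its diagonal entries are $\kappa_i+x_i^{*2}/2$.

For one oscillator of stiffness $m$ in a field $F$, let

$$\Psi_m(F)=\max_x\,(Fx-mx^2/2-x^4/24).$$

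Call the maximizer $x(m,F)$, and set $a=m+x^2/2$, $b=1/a$ and $m_-=\max(-m,0)$. For $m<0$, $x$ jumps by $2\sqrt{6m_-}$ at $F=0$. Elsewhere $\partial_Fx=b$. The curvature $a$ vanishes only at $m=F=0$, the *cusp*. From $F=mx+x^3/6$ and global optimality,

$$6m_-\le x^2\le 6m_-+(6|F|)^{2/3},\qquad a\ge\max(m,2m_-),\qquad dm\,dF=a\,da\,dx\ \text{ on }|x|\le\sqrt{3a}.\tag{2}$$

Hence $\int b^2dF\lesssim|m|^{-1/2}$, and the region $\{a<\varepsilon\}$ has area $\frac{4\sqrt3}{5}\varepsilon^{5/2}$. This is the counting behind the soft-potential argument [2,11].

The order parameters are the mean square displacement $q$, a stiffness shift $\kappa_{\rm sh}\ge0$, and a nonnegative, nondecreasing, integrable function $\gamma$ on $[0,\tau)$, where $\tau=J^2q$. The measure $d\gamma$ includes a mass $\gamma(0)$ at $0$. Write

$$m=\kappa-\kappa_{\rm sh},\qquad \delta=\tau-s,\qquad L(s)=\int_s^\tau\gamma\,dr .$$

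With $W$ a Brownian motion and $v$ an adapted control, define

$$\Phi_m(s,F)=\sup_v\mathbb E\Big[\Psi_m\Big(F+\int_s^\tau\gamma v\,dr+W_\tau-W_s\Big)-\frac12\int_s^\tau\gamma v^2dr\Big].\tag{3}$$

This function is convex and even in $F$, and solves Parisi's equation $\partial_s\Phi+\frac12(\Phi''+\gamma\Phi'^2)=0$. The cavity field evolves by

$$dX_s=\gamma(s)M_s\,ds+dW_s,\qquad X_0=h,\qquad M_s=\Phi_m'(s,X_s).\tag{4}$$

Without arguments, $x$, $a$ and $b$ are evaluated at $(m,X_\tau)$. The bracket $\langle\cdot\rangle$ denotes **$J^2$ times** the average over $\kappa$ and $W$, and $\|f\|^2=\langle f^2\rangle$. We write $\mathbb E_s$ for the expectation given $\kappa$ and $W$ up to time $s$. Finally, set

$$\Gamma_s=\Phi_m''(s,X_s),\quad u(s)=\|M_s\|^2-s,\quad U(s)=\int_s^\tau u\,dr,\quad V(s)=\|x-M_s\|^2 .$$

**Proposition 1.** *Almost surely, every sequence $N\to\infty$ has a subsequence along which $|x^*|^2/N\to q>0$ and the empirical law of $(\kappa_i,x_i^*)$ converges to the law of $(\kappa,x)$, for some $\kappa_{\rm sh}$ and $\gamma$. From any starting point, $M$ is a martingale ending at $x$, with $dM=\Gamma\,dW$. Moreover:*

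*(i) $\langle x^2\rangle=\tau$ and $U\ge0$. On the support of $d\gamma$, $U=u=0$.*

*(ii) $\langle x\,(W_\tau-W_s)\rangle=\kappa_{\rm sh}\delta+\int_s^\tau L\,dr-\gamma(s)U(s)$.*

*(iii) For $0<r<\tau$, with $B$ a Brownian bridge from $h$ to $F$ on $[0,r]$, the density of $X_r$ is*

$$p_m(r,F)=\frac{e^{-(F-h)^2/2r}}{\sqrt{2\pi r}}\;\mathbb E\exp\int_{[0,r]}\big[\Phi_m(r,F)-\Phi_m(s,B_s)\big]\,d\gamma(s).$$

*(iv) The spectrum of $\mathcal M$ converges to a measure $\mu$ on $[0,\infty)$. For large $t$, the transform $S(t)=J^2\int d\mu(\lambda)/(\lambda+t)$ satisfies $S=\langle(a+\kappa_{\rm sh}+t-S)^{-1}\rangle$.*

The proof is in Methods. All results below hold for each of these subsequential limits. We use four elementary consequences.

**(A)** $V(s)\le2\delta$. Indeed $V=\delta-u$ is nonincreasing and at most $\tau$, and $U\ge0$ means $\int_s^\tau V\le\delta^2/2$. Fubini's theorem also gives $\int_s^\tau\gamma u=\gamma(s)U(s)$, which vanishes on the support.

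**(B)** $X_s$ has density at most $(2\pi s)^{-1/2}$. The drift increases with $X$, so at fixed bridge $X_s$ increases with $W_s$ with slope at least one.

**(C)** Using constant controls for the lower bound and anticipating controls for the upper bound,

$$0\le\Psi_{m-L}(F)\le\Phi_m(s,F)\le\mathbb E\,\Psi_{m-L}(F+W_\tau-W_s)\lesssim|F|^{4/3}+\delta^{2/3}+m_-^2+L^2 .$$

**(D)** Starting from $X_s=F$, each $L^p$ norm of $x$ is $\lesssim|F|^{1/3}+\delta^{1/6}+m_-^{1/2}+L^{1/2}$. This follows from (2), since the norm of the total drift is at most $L$ times that of $x$.

## The low-frequency density of states

Define

$$\Lambda=1-\langle b^2\rangle,\qquad Q=\kappa_0^3q/J^4,\qquad Q_*=16\pi^2/\sqrt3\approx91.2 .$$

**Theorem 1.** *(a) If $\Lambda>0$ and $\kappa_{\rm sh}<\kappa_0$, then as $\omega\to0$*

$$\mu([0,\omega^2])=\frac{A_{\rm g}}5\,\omega^5\,[1+o(1)],\qquad A_{\rm g}=\frac{4\sqrt3\,P_0}{\kappa_0\Lambda^{5/2}} .\tag{5}$$

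*Here, with $B$ a Brownian bridge from $h$ to $0$ on $[0,\tau]$,*

$$P_0=\frac{e^{-h^2/2\tau}}{\sqrt{2\pi\tau}}\;\mathbb E\exp\Big[-\int_{[0,\tau)}\Phi_0(s,B_s)\,d\gamma(s)\Big]>0 .\tag{6}$$

*(b) These hypotheses hold whenever $J\le\kappa_0$ and $Q>Q_*$. In particular they hold for every $h$ if $0<J\le\kappa_0/16$.*

The model is invariant under multiplying $x$ by $c$, stiffnesses and $J$ by $c^2$, and forces by $c^3$. In Lemmas 1–3 we choose units with $\tau=1$. Then $\langle\cdot\rangle=\eta\int dm\,\mathbb E$ over the range of $m$, with $\eta=J^2/\kappa_0=Q^{-1/3}$. Put $b_r=\mathbb E_rb$.

**Lemma 1.** *$\Lambda\ge0$, and there are times $r\to1$ at which $2L(r)\langle b_r^3\rangle\le\Lambda+\|b-b_r\|^2$.*

*Proof.* Start two solutions of (4) at time $r$, a small distance apart and with the same noise. Their distance never decreases, so Fatou's lemma gives

$$\Gamma_r\ge\mathbb E_r\Big[b\Big(1+\int_r^1\gamma\Gamma_t\,dt\Big)\Big].$$

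Thus $\Gamma_r\ge b_r$. Substituting this back gives $\Gamma_r\ge b_r+L(r)b_r^2$.

Since $V(s)=\int_s^1\|\Gamma_r\|^2dr$ and $\int_s^1V\le\delta^2/2$, there are times $r\to1$ with $\|\Gamma_r\|\le1$. Squaring the previous bound at these times gives the stated inequality. By (2) and (B), $b$ is square integrable, so $\|b-b_r\|\to0$ and $\Lambda\ge0$. ∎

The next lemma is the central estimate. Set $\alpha=7/20$. What will matter is that $\alpha>1/3$.

**Lemma 2.** *For all parameters, $\kappa_{\rm sh}=\langle b\rangle$. If $\Lambda>0$, then $L(s)=O(\delta^\alpha)$. If $\eta$ is below an absolute constant, then $L(s)\lesssim\eta^{1/4}\delta^\alpha$ with an absolute constant.*

*Proof.* We estimate the left side of (ii) directly. Constants in $\lesssim$ are absolute. Fix $s$, and put $\Delta W=W_1-W_s$, $L=L(s)$ and

$$\varepsilon=\eta^{-1/2}\delta^{7/30},\qquad\text{so that}\qquad \eta\varepsilon^{3/2}=\eta^{1/4}\delta^\alpha .$$

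Split $x(m,F)=\bar x(F)+j(F)$, where $\bar x$ is odd with derivative $\bar b=\min(b,1/\varepsilon)$. The remainder $j$ is nondecreasing. It vanishes for $m\ge\varepsilon$, satisfies $|j|\le\sqrt{6\varepsilon}$ for $|m|<\varepsilon$, and equals $\sqrt{6m_-}\,\mathrm{sgn}F$ for $m\le-\varepsilon$.

*Shallow wells, $|m|<\varepsilon$.* We claim $|\mathbb E\,j(X_1)\Delta W|\lesssim\delta\sqrt\varepsilon$. This is immediate for $\delta\ge1/2$.

Otherwise, let $k(F)$ be the value of $j$ at the end of the noiseless trajectory of (4) from $(s,F)$. Let $\varpi=\max_{r\ge s}|W_r-W_s|$. The drift is monotone, so comparison of solutions places $j(X_1)$ between $k(X_s-\varpi)$ and $k(X_s+\varpi)$. By (B) and monotonicity of $k$, the average of $|j(X_1)-k(X_s)|$ over $X_s$ is $\lesssim\varpi\sqrt\varepsilon$. Since $k(X_s)$ is uncorrelated with $\Delta W$, the claim follows.

These oscillators therefore contribute $\lesssim\eta\varepsilon^{3/2}\delta=\eta^{1/4}\delta^{1+\alpha}$ to $\langle j\Delta W\rangle$.

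*Deep wells, $m\le-\varepsilon$.* Their total weight is at most $1/(6\varepsilon)$, by (2) and $\langle x^2\rangle=1$. Let $\tilde j$ be $j(X_1)$ minus its more probable value given the past at time $s$. The conditional mean of $\tilde j^2$ is at most twice the conditional variance of $j$, which is at most that of $x$. Hence $\|\tilde j\|^2\le4\delta$ by (A).

Nonzero values of $|\tilde j|$ exceed $\sqrt\varepsilon$. Hölder's inequality with exponents $30/29$ and $30$ then bounds the contribution by

$$\langle|\tilde j\Delta W|\rangle\lesssim\delta^{3/2-1/30}\varepsilon^{-1/2}=\eta^{1/4}\delta^{1+\alpha}.$$

*The smooth part.* Write $X_1=Y+R$, with

$$Y=X_s+LM_s+\Delta W,\qquad R=\int_s^1\gamma\,(M_r-M_s)\,dr,\qquad\|R\|\le L\sqrt{2\delta}.$$

For $f\ge0$ we have

$$\mathbb E[(1+\Delta W^2/\delta)f(Y)]\lesssim\int f\,dF.\tag{7}$$

For $s\ge1/2$ this follows from (B), because $Y$ increases with $X_s$ with slope at least one. For $s<1/2$ it follows from the Gaussian density of $\Delta W$.

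Let $\tilde b$ be the mean of $\bar b$ between $Y$ and $X_1$. Gaussian integration by parts gives

$$\langle\bar x(X_1)\Delta W\rangle=\delta\langle\bar b(Y)\rangle+T,\qquad T=\langle\tilde b\,R\,\Delta W\rangle .$$

Denote by $f^\sharp$ the Hardy–Littlewood maximal function in $F$, which satisfies $\int(f^\sharp)^2\lesssim\int f^2$. We have $\tilde b\le b^\sharp(Y)$ and $\tilde b\le1/|m|$. By (7),

$$\|\tilde b\,\Delta W\|^2\lesssim\eta\delta\int\min(|m|^{-1/2},m^{-2})\,dm\lesssim\eta\delta,\qquad\text{hence}\qquad |T|\lesssim\eta^{1/2}\delta L .$$

Next, $\partial_Fb=-x/a^3$, so (2) gives $\iint(\bar b')^2dm\,dF\lesssim\varepsilon^{-5/2}$. The bound $|\bar b(Y)-\bar b(X_1)|\le|R|\,(\bar b')^\sharp(Y)$ yields

$$\langle|\bar b(Y)-\bar b(X_1)|\rangle\lesssim\eta^{1/2}\varepsilon^{-5/4}L\sqrt\delta=\eta^{9/8}\delta^{5/24}L.$$

Also $\langle b-\bar b(X_1)\rangle\lesssim\eta\varepsilon^{3/2}$, by (2) and (B). Collecting terms,

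$$\big|\langle x\Delta W\rangle-\delta\langle b\rangle-T\big|\lesssim\eta^{1/4}\delta^{1+\alpha}+\eta^{9/8}\delta^{29/24}L .\tag{8}$$

*Closing the estimate.* The last two terms of (ii) are each at most $\delta L$ in size. Dividing (8) by $\delta$ and letting $\delta\to0$ gives $\kappa_{\rm sh}=\langle b\rangle$.

Now let $s$ be a support point of $d\gamma$. By (i) and (ii), the left side of (8) equals $|\int_s^1L-T|$. Concavity of $L$ gives $\int_s^1L\ge\delta L/2$. For small $\eta$, both $T$ and the last term of (8) can be absorbed, so $L\lesssim\eta^{1/4}\delta^\alpha$.

If only $\Lambda>0$ is known, we sharpen the bound on $T$ as $\delta\to0$. Both $\tilde b$ and $b_s$ tend to $b$ in measure. Moreover, $(\tilde b-b_s)^2\Delta W^2/\delta$ is uniformly integrable. For $\tilde b$ this follows from (7) and $\tilde b\le b^\sharp(Y)$. For $b_s$ it follows from $L^2$ convergence and independence from $\Delta W$. Hence

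$$T=\langle b_sR\Delta W\rangle+o(\delta L).$$

The martingale property, Cauchy–Schwarz and (A) give

$$\langle b_sR\Delta W\rangle\le\|b\|\int_s^1\gamma\sqrt{(r-s)(r-s+u)}\,dr\le\|b\|\int_s^1\gamma\Big(r-s+\frac u2\Big)dr=\sqrt{1-\Lambda}\int_s^1L\,dr .$$

Absorption works again, and $L=O(\delta^\alpha)$ on the support.

Finally, $L$ is affine on each gap of the support and constant below it, while $\delta^\alpha$ is concave. Both bounds therefore extend to all $s$. ∎

**Lemma 3.** *Under the hypotheses of Theorem 1(a), $\langle\mathbf 1_{a<\varepsilon}\rangle=\frac{4\sqrt3}5\eta P_0\,\varepsilon^{5/2}[1+o(1)]$ and $P_0>0$.*

*Proof.* By Lemma 2, $\gamma(s)\le L/\delta=O(\delta^{\alpha-1})$. Since $\alpha>1/3$,

$$\int(1-s)^{2/3}d\gamma(s)=\frac23\int(1-s)^{-1/3}\gamma(s)\,ds<\infty .\tag{9}$$

Take $r=1-\varepsilon^3$, $m=\varepsilon m'$ and $F=\varepsilon^{3/2}F'$, with $m'$ and $F'$ fixed. By (C), $\gamma(r)\Phi_m(r,F)=O(\varepsilon^{3\alpha-1})\to0$. Again by (C), the bridge in (iii) satisfies

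$$\mathbb E\,\Phi_m(s,B_s)=O\big((1-s)^{2/3}\big)$$

uniformly for $s\le r$. Realize all bridges with one Brownian motion. By (9), the exponent in (iii) then converges in $L^1$ to the exponent in (6), which is finite. It is also bounded above, because $\Phi\ge0$. Thus $p_m(r,F)\to P_0>0$.

By (D), the drift accumulated after time $r$ is $O(\varepsilon^{3\alpha+1/2})=o(\varepsilon^{3/2})$. So $X_1/\varepsilon^{3/2}$ converges in law to $F'$ plus a standard Gaussian.

The set $\{a<\varepsilon\}$ is bounded in the rescaled variables. The drift points away from the origin, so the probability of reaching this set has a Gaussian tail in $F'$. Together with (B), this justifies dominated convergence in $(m',F')$. The point $m=0$ is interior to the range of $m$, since $0<\langle b\rangle=\kappa_{\rm sh}<\kappa_0$.

Adding a Gaussian preserves Lebesgue measure. The result is therefore $\eta P_0$ times the area of $\{a<\varepsilon\}$. ∎

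*Proof of Theorem 1(a).* Put $G(w)=\langle(a+w)^{-1}\rangle$, so that $G(0)=\kappa_{\rm sh}$. Since $\Lambda\ge0$, the map

$$t(w)=w-\kappa_{\rm sh}+G(w)\tag{10}$$

is an increasing analytic bijection of $(0,\infty)$, with $t'(0)=\Lambda$. By (iv) and analytic continuation, $S(t(w))=G(w)$ for all $w>0$. Differentiating twice gives

$$J^2\int\frac{d\mu(\lambda)}{(\lambda+t)^3}=\frac{\langle(a+w)^{-3}\rangle}{t'(w)^3}.$$

Karamata's theorem [12] states that a finite measure on $[0,\infty)$ has mass $\sim c\varepsilon^{5/2}$ below $\varepsilon\to0$ exactly when this third-order transform is $\sim\frac12c\,\Gamma(\frac72)\Gamma(\frac12)\,t^{-1/2}$ as $t\to0$. Here $\Gamma(\cdot)$ is Euler's function. Apply the theorem on both sides, using Lemma 3 and $w\sim t/\Lambda$. This gives (5). ∎

The factor $\Lambda^{-5/2}$ is the one found on the transition line in Ref. [5]; see also Ref. [13]. The condition $\Lambda>0$ is necessary. If $\Lambda=0$, one differentiation of $S(t(w))=G(w)$ gives $\int\lambda^{-2}d\mu=\infty$, which excludes (5).

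*Proof of Theorem 1(b).* The function $b$ decreases with $|F|$. By (B), in units $\tau=1$, $\mathbb Eb^2$ is largest when $F$ is uniform on $|F|\le\sqrt{\pi/2}$. At fixed $F>0$ we have $dm=-a\,dx/x$, so

$$\int b^2dm=\int_0^\infty\frac{dx}{F+x^3/3}=\frac{2\pi\,3^{1/3}}{3\sqrt3}F^{-2/3}.$$

Averaging over $F$ yields

$$1-\Lambda\le(Q_*/Q)^{1/3}.\tag{11}$$

Cauchy–Schwarz gives $\kappa_{\rm sh}\le J\sqrt{1-\Lambda}$. This proves the first assertion.

For the second, let $z=J/\kappa_0$ and $\ell=\kappa_0\kappa_{\rm sh}/J^2\le1/z$. Choose units with $J^2/\kappa_0=1$. Then $m$ ranges over $[-\ell,z^{-2}-\ell]$, and

$$\int\mathbb Eb\,dm=\ell,\qquad\int\mathbb E(a-m)\,dm=Q/2 .$$

Take $0<K\le z^{-2}-z^{-1}$. By (2), the quantity $b+(a-m)/K^2$ is at least

- $1/m$ for $m\ge K$;
- $2/K-m/K^2$ for $0\le m\le K$;
- $3|m|/K^2$ for $m<0$.

Integrating over $m$ and using $\ell-3\ell^2/(2K^2)\le K^2/6$, we find for every $h$

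$$Q\ge2K^2\Big[\log\frac{z^{-2}-z^{-1}}K+\frac32-\frac{K^2}6\Big].\tag{12}$$

For $K=4$ and $z\le1/16$, this gives $Q\ge32(\log60-7/6)>93>Q_*$. ∎

## The weak interactions regime

For large $Q$ the bridge factor in (6) tends to one. This holds uniformly in $h$, even when $A_{\rm g}$ is exponentially small.

**Theorem 2.** *(a) For $J\le\kappa_0$ and $Q\to\infty$, uniformly in $h$,*

$$A_{\rm g}=\frac{4\sqrt3}{\kappa_0}\,\frac{e^{-h^2/2J^2q}}{\sqrt{2\pi J^2q}}\,\big[1+O(Q^{-1/12})\big].\tag{13}$$

*(b) Fix $h>0$ and $\kappa_0$. Let $x_0=(6h)^{1/3}$ and $x_1=x(\kappa_0,h)$, and define*

$$q_0=\frac{x_0^4-x_1^4}{4\kappa_0}-x_1^2,\qquad q_1=\frac{x_0^2-x_1^2}{\kappa_0^2}\log\frac{x_0}{x_1}+\frac{q_0}{\kappa_0}\Big(\frac2{x_0^2}-\frac1{\kappa_0+x_1^2/2}\Big).$$

*Then, as $J\to0$,*

$$A_{\rm g}=\frac{4\sqrt3}{\kappa_0J\sqrt{2\pi q_0}}\exp\Big(-\frac{h^2}{2J^2q_0}+\frac{h^2q_1}{2q_0^2}\Big)\,[1+o(1)].\tag{14}$$

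*Proof.* (a) Use units $\tau=1$, with $\eta$ small. Let $1-\delta_0$ be the lowest support point of $d\gamma$. We first show that

$$\delta_0\lesssim h^2e^{-h^2/16}\qquad\text{for }h\ge2.\tag{15}$$

Let $s$ be a support point and $Y_0=X_s+LM_s$. By (i),

$$\delta=V(s)\le\|x(m,X_1)-x(m,Y_0)\|^2 .$$

On the event $\min W\ge-h/2$, both $X_1$ and $Y_0$ are at least $1$, and there $b\lesssim1/(1+|m|)$. Since $X_1-Y_0=\Delta W+R$, this event contributes $\lesssim(\eta+L^2)\delta$. By Lemma 2 that is less than $\delta/2$.

The complementary event has probability at most $2e^{-h^2/8}$. By (2) and (D), the squared $L^4$ norms of both displacements are $\lesssim h^2+m_-$ for $m\le1$. For $m>1$ they are $\lesssim h^2/m^2$, because $|x|\le|F|/m$. As $\langle m_-\rangle\le1/6$, Cauchy–Schwarz proves (15).

By Jensen's inequality, (C), (9) and Lemma 2, the logarithm of the bridge factor in (6) is bounded in size by a constant times

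$$(1+h)^{4/3}\eta^{1/4}\delta_0^{\alpha-1/3}\lesssim\eta^{1/4}=Q^{-1/12}.$$

Together with (11), this proves (13).

(b) Return to the original units. The value $q$ stays bounded (Methods), and $Q\to\infty$ by (12). Lemma 2 and (15) then give $L(0)=O(e^{-c/J^2})$ for some $c>0$.

Outside an exponentially unlikely event, $X_\tau$ stays within $h/2$ of $h$, where $x$ is smooth. That event is negligible by (D) and $\|b\|\le1$. Up to exponentially small errors, $q$ and $\kappa_{\rm sh}/J^2$ are therefore the averages of $x^2$ and $b$ over a Gaussian field of mean $h$ and variance $J^2q$.

The integrals over $m$ follow from $b\,dm=-dx/x$ and $x^2=-2\partial_m\Psi_m$. They give

$$\kappa_{\rm sh}=\frac{J^2}{\kappa_0}\log\frac{x_0}{x_1}+o(J^2),\qquad q=\frac2{\kappa_0}\,\mathbb E\big[\Psi_{-\kappa_{\rm sh}}(F)-\Psi_{\kappa_0-\kappa_{\rm sh}}(F)\big]+o(J^2).$$

Taylor expansion yields $q=q_0+q_1J^2+o(J^2)$. Substituting into (13) gives (14). ∎

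For $h^{2/3}\ll\kappa_0$, the leading exponent in (14) becomes

$$-\frac{\kappa_0h^{2/3}}{3\cdot6^{1/3}J^2}\approx-0.183\,\frac{\kappa_0h^{2/3}}{J^2}.$$

This confirms the scaling of Ref. [4] and fixes its constant. The term with $q_1$ contributes the factor $e^{1/9}(6^{1/3}\kappa_0/h^{2/3})^{2/9}$, which the one-parameter scaling form of Ref. [4] does not contain.

## The intermediate-strength interactions regime

We now let the force be negligible compared with the cavity fields.

**Theorem 3.** *Let $z=J/\kappa_0\to0$ with $h=o\big(J^3\kappa_0^{-3/2}\log(1/z)\big)$. Then, with $\simeq$ meaning that the ratio tends to one,*

$$\kappa_{\rm sh}\simeq\frac{2J^2}{\kappa_0}\log\frac{\kappa_0}J,\qquad q\simeq\frac{12J^4}{\kappa_0^3}\log^2\frac{\kappa_0}J,\qquad A_{\rm g}\simeq\sqrt{\frac2\pi}\;\frac{\kappa_0^{1/2}}{J^3\log(\kappa_0/J)} .\tag{16}$$

*Proof.* Taking $K^2=6\log(1/z)$ in (12) gives

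$$Q\ge12\log^2(1/z)\,[1-o(1)].$$

In units $\tau=1$ we thus have $\eta\to0$, $h\to0$ and $L\to0$. Also $\kappa_{\rm sh}=\eta\ell$ and $\kappa_0=\eta z^{-2}$.

By (2) and (D), $\mathbb Ex^2\le6m_-+O(1+m_-^{1/3})$. For $m>1$, $\mathbb Ex^2=O(m^{-2})$. Integrating over $m$,

$$1=\langle x^2\rangle\le\eta\big[3\kappa_{\rm sh}^2+O(1+\kappa_{\rm sh}^{4/3})\big].$$

Hence $\kappa_{\rm sh}\to\infty$ and $Q\le3\ell^2[1+o(1)]$.

In $\ell=\int\mathbb Eb\,dm$, use (B) for $|m|\le1$ and $b\le1/|m|$ elsewhere. This gives $\ell\le2\log(1/z)+\log\ell+O(1)$.

The three bounds force $\ell\simeq2\log(1/z)$ and $Q\simeq3\ell^2$. Equation (13) completes the proof. ∎

The frequency $\omega_{\sf x}=\sqrt{\kappa_{\rm sh}}$ of Ref. [4] is thus linear in $J$ up to a factor $\sqrt{\log(\kappa_0/J)}$, in line with a remark announced there. The combination $\kappa_0\omega_{\sf x}^3A_{\rm g}$, treated there as a constant, grows as $4\sqrt{\log(\kappa_0/J)/\pi}$. For the ground state the asymptotic power of $J$ is $-3$, with a logarithmic correction. Our error bound decays slowly in this regime, so (16) does not conflict with a fitted exponent of $-21/8$ over a limited range.

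## The strong interactions regime

Some restriction on $J$ in Theorem 1 is unavoidable.

**Theorem 4.** *If $J\ge7\kappa_0+\kappa_0^{1/2}(6h)^{1/3}$, then $\mu$ vanishes in a neighborhood of zero.*

*Proof.* Jensen's inequality applied to $\kappa_{\rm sh}=\langle b\rangle$ gives

$$J^2\le\kappa_{\rm sh}(\kappa_0/2-\kappa_{\rm sh}+q/2).$$

We show in Methods that $q\le12J+(6h)^{2/3}$. If $\kappa_{\rm sh}\le\kappa_0$, then

$$J^2\le\kappa_0^2/16+6\kappa_0J+\kappa_0(6h)^{2/3}/2,$$

which contradicts the hypothesis. So $\kappa_{\rm sh}>\kappa_0$. Every oscillator is then a double well, and $a\ge2(\kappa_{\rm sh}-\kappa_0)>0$.

Suppose $\Lambda=0$. Here $b$ is a Lipschitz function of $x$, so (A) gives $\|b-b_r\|^2=O(\tau-r)$. By Lemma 1, $L(r)=O(\tau-r)$ along a sequence $r\to\tau$, and hence $\gamma$ is bounded.

By (iii), the density of $X_s$ near zero is then bounded below as $s\to\tau$. Starting from $|X_s|\le\sqrt\delta$, the remaining drift is $O(\delta)$ by (D), so each sign of $X_\tau$ has probability bounded below. Since $|x|$ is bounded away from zero, $V(s)\gtrsim\sqrt\delta$. This contradicts (A).

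Therefore $\Lambda>0$, and the map (10) is analytic and invertible near $w=0$. So $S$ continues as a real analytic function across $t=0$, and Stieltjes inversion gives the gap. ∎

## Discussion and outlook

The quartic law in the glass phase rests on a comparison of two exponents. A cavity field near the cusp receives noise of size $\delta^{1/2}$ and a drift of size $L\delta^{1/6}$, so the noise dominates if $L\ll\delta^{1/3}$. The optimality conditions of the Parisi solution force $L\lesssim\delta^{7/20}$. A larger Hölder exponent in Lemma 2 gives any power below $3/8$. This establishes the positivity assumed in Ref. [6], with no hypothesis on the pseudogap of the double wells.

Theorem 1(a) uses the stiffness distribution only through an upper bound on its density and the value of that density at $\kappa_{\rm sh}$. When $q>0$ and $\Lambda>0$, it holds for any bounded, compactly supported density $p$ that is continuous and positive at $\kappa_{\rm sh}$, with $1/\kappa_0$ replaced by $p(\kappa_{\rm sh})$. This is the universality proposed in Ref. [8].

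Several questions remain open.

- Our theorems concern the ground state, whereas the simulations of Refs. [4,7] sample quenched minima. Prefactors, and the strong-coupling behavior, may differ between the two.
- We have not excluded $\Lambda=0$ between the ranges of Theorems 1(b) and 4.
- We prove the law for the cumulative spectrum. We do not prove uniqueness of the subsequential limit, although (13), (14) and (16) hold for every such limit.
- We do not address localization of the eigenvectors.

## Methods

We prove Proposition 1 in units $J=1$, so that $\tau=q$ and $\langle\cdot\rangle=\mathbb E$. The passage to zero temperature follows the strategy of Ref. [14], adapted to random stiffnesses and unbounded displacements.

**A priori bounds.** Almost surely the coupling matrix has norm $2J+o(1)$. The identity $x^*\cdot\nabla H=0$ then bounds $N^{-1}\sum x_i^{*4}$. It also gives $q^{3/2}\le12Jq^{1/2}+6h$, hence $q\le12J+(6h)^{2/3}$. Completing the couplings to a GOE matrix changes $H$ by $o(N)$.

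Pass to a subsequence along which $|x^*|^2/N\to q$ and $-H(x^*)/N\to e$. Set $x_i=\pm\sqrt\theta$, with optimal signs, on the sites with $\kappa_i<\theta$, and $x_i=0$ elsewhere. This gains energy of order $\theta^{5/2}N$ at a cost of order $\theta^3N$. Hence $e>0$, and so $q>0$.

**The Parisi formula.** We use the following case of Theorem 1.1 in the first paper of Ref. [9]. Consider $N'$ spins $\sigma_i\in\mathbb R^D$ with a finite, compactly supported reference measure $P$. Let $\mathcal H$ be a centered Gaussian energy of covariance $N'\xi(\sigma\sigma'^{\sf T}/N')$, with $\xi(A)=c\,(\operatorname{tr}A)^2$. Then the limiting free energy of $\mathcal H-\frac{N'}2\xi(\sigma\sigma^{\sf T}/N')$ is

$$\inf_\pi\Big\{\mathbb E\log\iint e^{w\cdot\sigma-\frac12\sigma\cdot\nabla\xi(\pi(1))\sigma}\,dP\,d\mathfrak R+\frac12\int_0^1\xi(\pi)\Big\}.$$

Here $\pi$ is a nondecreasing path of positive semidefinite matrices, and $w$ is the Gaussian field of covariance $\nabla\xi(\pi)$ on the Ruelle cascade $\mathfrak R$.

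Let $\beta=n$, and restrict each $x_i$ to the grid of mesh $1/n$ in $[-n,n]$. For bounded Lipschitz $\varphi$, define

$$f_n(y,\varphi)=\lim_N\frac1{\beta N}\log\sum_x\exp\Big[-\beta H+\beta\sum_i\varphi(\kappa_i,x_i)-\frac{\beta^2N}4\Big(\frac{|x|^2}N-y\Big)^2\Big].$$

Expanding the square produces the correction in the cited theorem, plus single-site terms.

Round the stiffnesses to $D$ equally populated values, and bundle one oscillator of each class into a vector spin. This gives $c=\beta^2/2D$. Since $\nabla\xi$ is a multiple of the identity, the functional depends only on $\operatorname{tr}\pi/D$ and splits over classes. Both sides are Lipschitz in the stiffnesses, so we may let $D\to\infty$. The limit holds almost surely by Gaussian concentration, and

$$f_n=\min_\zeta\mathcal P,\qquad\mathcal P=\mathbb E\,\Phi^n(0,h)-\frac12\int_0^ts\gamma_n\,ds+\frac\beta4(t^2-y^2).$$

Here $\zeta$ is a probability measure with largest support point $t$, and $\gamma_n(s)=\beta\zeta[0,s]$. With $\lambda_n=\beta(y-t)$, the function $\Phi^n$ solves Parisi's equation with

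$$\Phi^n(t,F)=\beta^{-1}\log\sum_x e^{\beta[Fx-(\kappa-\lambda_n)x^2/2-x^4/24+\varphi]}.$$

The value of $\mathcal P$ is unchanged if the time interval is prolonged with $\gamma_n=\beta$.

For this smooth problem the following facts are standard [10].

- The control representation (3) holds.
- $dM=\Gamma\,dW$, and $\Gamma_s+\int_0^s\gamma_n\Gamma^2$ is a martingale.
- The derivative of $\mathcal P$ with respect to $\gamma_n(s)$ is $u(s)/2$.

At a minimizer, the last fact gives $u=U=0$ on the support of $\zeta$, and $U\ge0$ on $[0,t]$. In particular $\mathbb EM_t^2=t$, and (A) holds.

**Choice of $y$.** Take $\varphi=0$. Clipping and rounding $x^*$ changes $H/N$ by $o(1)$ and $|x^*|^2/N$ by $O(1/n)$. Hence $f_n(q)\ge e-o(1)$, while $f_n(y)\le e+o(1)$ for all $y$. Let $y_n$ maximize $f_n(y)-(y-q)^2$. Then $y_n\to q$ and $f_n(y_n)\to e$.

The convex function $f_n+\beta y^2/4$ is touched from above by the smooth function $\mathcal P+\beta y^2/4$ at a minimizing $\zeta$. It is therefore differentiable, with the same derivative. Stationarity at $y_n$ says that the mean thermal value of $x^2$ is $y_n+4(y_n-q)/\beta$. Since $\Gamma_t$ is $\beta$ times the thermal variance,

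$$\lambda_n=\mathbb E\Gamma_t+o(1)\ge-o(1).$$

A constant control with $v^2>q+2$ gives $\mathcal P\ge\frac12(\lambda_n+\int\gamma_n)-O(1)$. Thus $\lambda_n$ and $\int\gamma_n$ are bounded, and $t\to q$.

**The limit $n\to\infty$.** By Helly's theorem, along a subsequence $\gamma_n\to\gamma$ almost everywhere and

$$\lambda_n+\int_s^t\gamma_n\to\kappa_{\rm sh}+L(s).$$

This defines $\kappa_{\rm sh}\ge0$. The two-sided bound (C) holds for $\Phi^n$ up to $o(1)$, locally uniformly in $F$. It shows that both $\Phi^n(r,\cdot)$ and $\Phi(r,\cdot)$ are close to $\Psi_{\kappa-\kappa_{\rm sh}}$ when $r$ is near $q$. On $[0,r]$ the $\gamma_n$ are bounded, and the control problem is continuous in its data. Hence $\Phi^n\to\Phi$ locally uniformly.

Convexity and (C) give $|(\Phi^n)'|\lesssim1+|F|^{1/3}$, and so moment bounds uniform in $n$. Starting from $(s,F)$,

$$(\Phi^n)''(s,F)=\mathbb E\Gamma_r+\int_s^r\gamma_n\,\mathbb E\Gamma^2,\qquad\int_s^t\mathbb E\Gamma^2\le\mathbb EM_t^2 .\tag{17}$$

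Choose $r$ in the first half of $[s,t]$ with $\mathbb E\Gamma_r^2\le2\mathbb EM_t^2/(t-s)$. Then (17) bounds $(\Phi^n)''$ locally for $s<q$, uniformly in $n$. Interior parabolic estimates now give convergence of the first two derivatives. Therefore $X$, $M$ and $\Gamma$ converge before time $q$, and the martingale property is preserved.

The limiting martingale ends at $x(m,X_q)$. This follows because the convex functions $\Phi_m(r,\cdot)$ tend to $\Psi_m$, and $X_q\ne0$ almost surely by (B). The uniform bound (A) shows that the terminal values at level $n$ converge to $x$ in $L^2$. Support points of $d\gamma$ are limits of support points of $\zeta$, so (i) follows.

At level $n$, integration by parts and the optimality conditions give

$$\mathbb E\Gamma_r=\mathbb E\Gamma_t+\int_r^t\gamma_n\,d\,\mathbb EM^2=\lambda_n+\int_r^t\gamma_n-\gamma_n(r)u(r)+o(1).$$

Also $\mathbb E[M_t(W_t-W_s)]=\int_s^t\mathbb E\Gamma_r\,dr$. Integrating over $r$ and passing to the limit gives (ii).

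For (iii), apply Girsanov's theorem to $B=h+W$. By Parisi's equation and Itô's formula, its exponent is $\int_0^r\gamma_n\,d\Phi^n(s,B_s)$. Integration by parts gives the stated form. The subquadratic bound (C) allows the limit $n\to\infty$.

**The law of the ground state.** Keep $y_n$ and $\zeta$ fixed, and add the perturbation $\epsilon\varphi$, where $\varphi$ is bounded and $1$-Lipschitz. Differentiating the equation twice gives

$$\partial_\epsilon^2\Phi^n(0,h)=\mathbb E[\beta\operatorname{Var}\varphi]+\int_0^t\gamma_n\,\mathbb E(\partial_F\partial_\epsilon\Phi^n)^2ds,$$

where Var is the thermal variance.

We have $\operatorname{Var}\varphi\le\operatorname{Var}x$. The functions $x\pm\varphi$ are nondecreasing, and both thermal averaging and the flow (4) preserve order. Hence $|\partial_F\partial_\epsilon\Phi^n|\le(\Phi^n)''$. By (17), $\partial_\epsilon^2\Phi^n(0,h)\le(\Phi^n)''(0,h)$, which is bounded uniformly in $n$ and $|\epsilon|\le1$.

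The thermal variance vanishes as $n\to\infty$, so

$$f_n(y_n,\epsilon\varphi)\le e+\epsilon\,\mathbb E\varphi(\kappa,x)+O(\epsilon^2)+o(1).$$

For a lower bound, use the configuration $\sqrt{y_n/q}\;x^*$, clipped and rounded. It gives

$$f_n(y_n,\epsilon\varphi)\ge e+\limsup_N\frac\epsilon N\sum_i\varphi(\kappa_i,x_i^*)-o(1).$$

Let $n\to\infty$, and then $\epsilon\to0$ from both sides. The empirical law converges to that of $(\kappa,x)$.

**The spectrum.** The diagonal of $\mathcal M$ depends on the couplings. We handle this with a standard net argument, of the kind used by Subag [15].

For a fixed bounded diagonal, the normalized resolvent trace at a nonreal point is close in mean to the solution of Pastur's equation [16]. By Gaussian concentration, a fixed deviation has probability at most $e^{-cN^2}$. Bounded diagonals admit a net of size $e^{O(N)}$, so almost surely the approximation holds for all of them at once.

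Only $O(N/K^2)$ diagonal entries of $\mathcal M$ exceed $K$. Truncating them is a perturbation of small relative rank. Pastur's equation for the law of $\kappa+x^2/2=a+\kappa_{\rm sh}$ is (iv). Finally, $\mu$ is supported in $[0,\infty)$ because $x^*$ is a minimum. ∎
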